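\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\N}{\mathbb N}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\LARGE A short proof of the local limit for trees\\[4pt] with power-like height weight}

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}
Durhuus and \"Unel proved that a rooted planar tree of size $N$, sampled with probability proportional to any real power of its height, converges locally to the Uniform Infinite Planar Tree. We give a short counting proof that uses no generating functions. R\'emy's bijection changes the height of a tree by at most one. This forces the ratio of consecutive partition functions to tend to $4$, which is enough to identify the limit. The proof covers every positive weight $f(h)$ with $f(h+1)/f(h)\to1$.

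\tableofcontents

\section{Introduction}

Seen from its root, a large random tree often looks like a tree with a single infinite spine. For critical Bienaym\'e--Galton--Watson (BGW) trees this was shown by Kesten \cite{Kesten86} under conditioning on the height, and by Kennedy \cite{Kennedy} and Aldous and Pitman \cite{AP} under conditioning on the size; see \cite{Janson} for a survey. For uniform planar trees the limit is called the Uniform Infinite Planar Tree (UIPT) \cite{Durhuus}.

A weight that depends on the height $h$ does not factorise over the vertices, so these results do not apply to it. Durhuus and \"Unel \cite{DU} proved that the weight $h^\alpha$ still leads to the UIPT, for every $\alpha\in\mathbb R$. They start from the explicit generating function for trees of bounded height and expand the weighted generating function near its singularity, treating three ranges of $\alpha$ separately. Transfer theorems then give the asymptotics of the partition function $Z_N$, and the limit follows from lower bounds on ball volumes, a summation identity and tightness. We know of no other proof in the literature. Exponential weights are studied in \cite{DUexp} and, with a rate depending on the size, by Addario-Berry, Corsini, Maitra and \"Unel \cite{ACMU}. These works also rely on precise enumeration of trees by height.

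Here we prove the main theorem of \cite{DU}, for all real $\alpha$, without determining the asymptotics of $Z_N$. The result is Theorem~\ref{thm:main}. The proof rests on one estimate: adding a bounded number of edges to each tree of size $N$ changes the total weight by $o(Z_N)$. We use it twice. Applied to R\'emy's edge insertion, it gives $Z_{N+1}/Z_N\to4$. Applied to a fixed piece attached at the root, it then gives the local limit.

Several ingredients come from earlier work. The bijection is due to R\'emy \cite{Remy}, and its form for planar trees can be found in \cite[Section~3.3]{Louf}. Proving ratio limits by local modifications is an idea familiar from Kesten's work on self-avoiding walks \cite{Kesten63}; see also \cite{HK}. The passage from a ratio limit to a local limit by grafting on a leaf follows Abraham and Delmas \cite{AD}, who treat conditioned BGW trees, and the lower bound by trees with one large branch is also used in \cite{DU}. What we add is the observation that R\'emy's bijection yields the ratio limit in the presence of the height weight, which replaces all of the singularity analysis. The only facts used without proof are the Catalan formula, the extinction of a critical geometric branching process, and the portmanteau theorem.

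Section~\ref{sec:prelim} fixes the notation. The ratio limit is proved in section~\ref{sec:Z} and the local limit in section~\ref{sec:limit}. Section~\ref{sec:remarks} comments on the scope of the argument.

\section{Preliminaries}\label{sec:prelim}

As in \cite{DU}, let $\cT$ be the set of locally finite rooted planar trees whose root $v_0$ has degree $1$. The size $|T|$ is the number of edges, and $\cT_N$ is the set of trees of size $N\in\N=\{1,2,\dots\}$. It is counted by a Catalan number,
\begin{equation}\label{eq:catalan}
\#\cT_N=\frac1N\binom{2N-2}{N-1}\geq\frac{4^{N-1}}{N(2N-1)}\,.
\end{equation}
The height of a vertex is its distance from $v_0$, and $h(T)$ is the largest height in $T$. A leaf is a vertex without children. A vertex is not counted among its own descendants.

Write $B_r(T)$ for the part of $T$ up to height $r\in\N$. The local topology on $\cT$ is given by the metric $\inf\{1/r\mid B_r(T)=B_r(T')\}$, with balls
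\[
\cB_{\frac1r}(T)=\{T'\in\cT\mid B_r(T')=B_r(T)\}\,.
\]
By the portmanteau theorem \cite[Theorem~2.1]{Billingsley}, Borel probability measures $\nu_N$ converge weakly to a Borel probability measure $\nu$ if and only if $\liminf_N\nu_N(\cO)\geq\nu(\cO)$ for every open set $\cO$.

Throughout, we fix a function $f:\N\to(0,\infty)$ such that
\begin{equation}\label{eq:f}
\lim_{h\to\infty}\frac{f(h+1)}{f(h)}=1\,,
\end{equation}
and define a probability measure $\mu_N$ on $\cT$, supported on $\cT_N$, by
\begin{equation}\label{eq:muN}
\mu_N(T)=\frac{f(h(T))}{Z_N}\,,\qquad Z_N=\sum_{T\in\cT_N}f(h(T))\,.
\end{equation}
The model of \cite{DU} is $f(h)=h^\alpha$, which satisfies \eqref{eq:f} for every $\alpha\in\mathbb R$.

The UIPT, whose law we denote by $\mu$, is grown around an infinite path $v_0,s_1,s_2,\dots$, called the spine. The non-root vertices reproduce independently, as follows.
\begin{itemize}
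\item The vertex $s_j$ has $a\geq0$ children to the left of $s_{j+1}$ and $b\geq0$ children to its right with probability $2^{-a-b-2}$.
\item A vertex off the spine has $c\geq0$ children with probability $2^{-c-1}$.
\end{itemize}
The branches off the spine are critical BGW trees, hence almost surely finite. Note that, under either rule, the outcome at a vertex $u$ has probability $2^{-\deg u}$.

\section{Partition functions}\label{sec:Z}

We first show that bounded changes of height have a negligible effect on the total weight. For an integer $k\geq0$, set
\[
\delta_k(h)=\max_{0\leq j\leq k}|f(h+j)-f(h)|\,,\qquad
E_{N,k}=\sum_{T\in\cT_N}\delta_k(h(T))\,.
\]

\begin{lem}\label{lem:error}
For fixed $k$, we have $E_{N,k}=o(Z_N)$ as $N\to\infty$.
\end{lem}

\begin{proof}
Let $\epsilon>0$. By \eqref{eq:f} there is an integer $M\geq2$ such that $\delta_k(h)\leq\epsilon f(h)$ for all $h\geq M$.

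A tree in $\cT_N$ is determined by the $2N$ up and down steps of the walk around its contour. Mark $\lfloor 2N/M\rfloor$ disjoint blocks of $M$ consecutive steps. If $h(T)<M$, no block consists of up steps only, so there are at most $4^N(1-2^{-M})^{\lfloor 2N/M\rfloor}$ such trees. Hence
\begin{equation}\label{eq:split}
E_{N,k}\leq\epsilon Z_N+4^N(1-2^{-M})^{\lfloor 2N/M\rfloor}\max_{h<M}\delta_k(h)\,.
\end{equation}
On the other hand, \eqref{eq:f} implies $\ln f(h)=o(h)$, so \eqref{eq:catalan} gives
\[
Z_N\geq\#\cT_N\cdot\min_{h\leq N}f(h)\geq4^Ne^{-o(N)}\,.
\]
The last term in \eqref{eq:split} is therefore $o(Z_N)$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{prop}\label{prop:ratio}
We have $Z_{N+1}/Z_N\to4$ as $N\to\infty$.
\end{prop}

\begin{proof}
We use R\'emy's correspondence. Let $T'\in\cT_{N+1}$ and let $u$ be one of its $N+1$ non-root vertices. If $u$ is a leaf, delete it. Otherwise, contract the edge from $u$ to its leftmost child. In both cases we obtain a tree $T\in\cT_N$ with
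\begin{equation}\label{eq:one}
0\leq h(T')-h(T)\leq1\,.
\end{equation}

To recover $(T',u)$ from $T$, choose a non-root vertex $v$ of $T$ and split the ordered list of its children into a left and a right part, either of which may be empty. There are $\sum_{v\neq v_0}\deg v=2N-1$ such choices. A deletion is undone by inserting a leaf $u$ between the two parts. A contraction is undone by setting $u=v$ and giving it a new leftmost child, which takes over the left part as its own children. Thus each $T\in\cT_N$ arises from exactly $2(2N-1)$ pairs $(T',u)$.

Summing $f(h(T'))-f(h(T))$ over all pairs and using \eqref{eq:one}, we get
\[
\big|(N+1)Z_{N+1}-(4N-2)Z_N\big|\leq(4N-2)E_{N,1}\,.
\]
Divide by $(N+1)Z_N$ and apply Lemma~\ref{lem:error}.
\end{proof}

\section{Local limit}\label{sec:limit}

Let $S\in\cT$ be a finite tree with a leaf $v$. To \emph{graft} a tree $T\in\cT$ on $(S,v)$ means to identify the root edge of $T$ with the edge of $S$ ending at $v$, so that the rest of $T$ lies above $v$. Let $\cA(S,v)$ be the set of all trees obtained in this way.

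\begin{prop}\label{prop:graft}
We have $\mu_N(\cA(S,v))\to4^{1-|S|}$ as $N\to\infty$.
\end{prop}

\begin{proof}
Put $k=|S|-1$. Grafting is a bijection from $\cT_N$ onto $\cA(S,v)\cap\cT_{N+k}$. It adds $k$ edges, and so raises the height by an amount between $0$ and $k$. Hence
\[
\big|Z_{N+k}\,\mu_{N+k}(\cA(S,v))-Z_N\big|\leq E_{N,k}=o(Z_N)\,.
\]
The claim follows, since $Z_N/Z_{N+k}\to4^{-k}$ by Proposition~\ref{prop:ratio}.
\end{proof}

It remains to recognise these limits as probabilities for the UIPT.

\begin{thm}\label{thm:main}
Let $f(h)=h^\alpha$ with $\alpha\in\mathbb R$, or more generally let $f$ satisfy \eqref{eq:f}. Then the measures $\mu_N$ in \eqref{eq:muN} converge weakly to the law $\mu$ of the UIPT. This law is characterised by
\begin{equation}\label{eq:ball}
\mu(\cB_{\frac1r}(T_0))=R\cdot2^{R+1}4^{-|T_0|}
\end{equation}
for all $r\in\N$ and all trees $T_0$ of height $r$, where $R$ is the number of vertices of $T_0$ at height $r$.
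\end{thm}

\begin{proof}
Fix $r\in\N$. Let $\cP_r$ be the countable set of pairs $(S,v)$, where $S$ is a finite tree and $v$ is a leaf of $S$ at height $r$. Marking $s_r$ in the UIPT and removing its descendants leaves, almost surely, an element of $\cP_r$. This element equals $(S,v)$ with probability
\[
\prod_{u\in S\setminus\{v_0,v\}}2^{-\deg u}=2^{-(2|S|-2)}=4^{1-|S|}\,.
\]
Let $\cE\subset\cT$ be a set such that membership of $T$ in $\cE$ depends only on $B_r(T)$. The removal does not affect $B_r$, so
\begin{equation}\label{eq:sum}
\mu(\cE)=\sum_{(S,v)\in\cP_r:\ S\in\cE}4^{1-|S|}\,.
\end{equation}

For the same reason, $\cA(S,v)\subset\cE$ for each pair in this sum. Suppose that a tree $T$ lies in $\cA(S,v)\cap\cA(S',v')$ for two different pairs in $\cP_r$. Then $v$ and $v'$ are different vertices of $T$ at the same height, and so have no common descendant. Every edge of $T$ therefore belongs to $S$ or to $S'$, and $|T|\leq|S|+|S'|$. It follows that any finitely many of the sets $\cA(S,v)\cap\cT_N$ are disjoint once $N$ is large. By Proposition~\ref{prop:graft}, $\liminf_N\mu_N(\cE)$ is at least every finite partial sum of \eqref{eq:sum}, whence
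\begin{equation}\label{eq:liminf}
\liminf_{N\to\infty}\mu_N(\cE)\geq\mu(\cE)\,.
\end{equation}

An open set $\cO$ is the increasing union of the sets $\cO_r=\{T\mid\cB_{\frac1r}(T)\subset\cO\}$, and \eqref{eq:liminf} applies to each of them. Thus $\liminf_N\mu_N(\cO)\geq\sup_r\mu(\cO_r)=\mu(\cO)$, which proves weak convergence.

For \eqref{eq:ball}, note that there are $R$ possible positions for $s_r$ in $T_0$. Each contributes the product of $2^{-\deg u}$ over the vertices $u$ at heights $1,\dots,r-1$, and the degrees of these vertices add up to $2|T_0|-R-1$. Finally, the values \eqref{eq:ball} sum to $1$ for each $r$, because the UIPT is infinite. They therefore determine the law of every $B_r$, hence the measure of every $\cO_r$ and of every open set, and so they characterise $\mu$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

The proof explains why the exponent $\alpha$ is invisible in the limit. The weight enters only through \eqref{eq:f}, so that weights such as $\exp(c\,h^\beta)$, with $c\in\mathbb R$ and $0<\beta<1$, also lead to the UIPT. The limit $1$ in \eqref{eq:f} cannot be replaced by another positive constant, since exponential weights have different local limits \cite{DUexp}.

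The singular expansions and the exact asymptotics of $Z_N$ found in \cite{DU} are finer than Proposition~\ref{prop:ratio}. We have not rederived them, as the local limit does not require them.

\end{document}
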